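\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\ \ }
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal diameter bounds for random intersections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{theorem}\label{main}
Let $K$ and $L$ be symmetric convex bodies in $\R^n$, and let $1\le k,l\le n$
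satisfy
$$ d := k+l-n+1 \ \ge\ 1. $$
Suppose that $K$ has a $k$-dimensional section and $L$ has an $l$-dimensional
section, each of diameter at most $1$. Then for a Haar distributed
$U\in\OO(n)$ and all $t\ge1$,
$$
\P\Big\{\diam(K\cap UL) > Ct\,\frac{\sqrt{kl}}{d}\Big\}\ \le\ t^{-d}.
$$
\end{theorem}

\noindent
The letters $C,c,c_1,\ldots$ stand for positive absolute constants.
A symmetric convex body is a closed convex set $K=-K$ with nonempty interior;
it may be unbounded. Sections are taken by linear subspaces, and $D$ is the
unit Euclidean ball.

\medskip

{\bf 1.} Vershynin \cite{V} discovered a statement of this kind for
$l\ge n-ak$, with $a$ a small absolute constant. His bound is $C^{n/k}$, with
probability $1-e^{-n}$. Rudelson and Vershynin \cite{RV} lowered it to
$C(n/k)^{1+Ca}$ for $a<0.03$, with probability $1-e^{-ck}$.
For {\em every} $a<1$, Theorem~\ref{main} gives
$$
\diam(K\cap UL)\le \frac{Ct}{1-a}\sqrt{\frac nk}
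\quad\text{with probability at least } 1-t^{-(1-a)k}.
$$
The choice $t=e^{n/((1-a)k)}$ recovers the theorem of \cite{V}.

{\bf 2.} The range, the bound and the tail are all optimal. This is shown by
the cylinders
\begin{equation}\label{cylinders}
K_0=\{x: |P_Ex|\le 1/2\},\qquad L_0=\{x:|P_Fx|\le 1/2\},
\end{equation}
where $P_E,P_F$ are orthogonal projections of ranks $k,l$. If $d\le0$, then
$K_0\cap UL_0$ always contains a line. If $d\ge1$ and $k,l<n$, then the
estimate of Theorem~\ref{main} can be reversed for $K_0,L_0$ for all $t$, up
to the value of $C$ (Proposition~\ref{lower}).

{\bf 3.} Symmetry is needed. The set $K=L=\{x: x_i\ge-\e \text{ for all } i\}$
has a small section by the hyperplane $\sum x_i=0$, yet $K\cap UL$ is unbounded
for all $U$ near the identity. For non-symmetric compact bodies, one can assume
that all {\em parallel} sections are small and apply the theorem to $K-K$ and
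$L-L$.

\medskip

The theorem is new already for random sections of one body. Take
$L=H+\frac12D$, where $H$ is a subspace of codimension $j$. Its section by
$H^\perp$ has diameter $1$, and we get the following.

\begin{corollary}[Random sections]\label{sections}
Let $1\le m\le j<n$. If a symmetric convex body $K$ in $\R^n$ has a section of
codimension $m$ and diameter at most $1$, then for all $t\ge1$ a random section
of codimension $j$ has diameter at most
$$ Ct\,\frac{\sqrt{j(n-m)}}{j-m+1} $$
with probability at least $1-t^{-(j-m+1)}$.
\end{corollary}

The passage from one section to random sections was found in \cite{GMT} and
\cite{V}. We quote the best earlier estimates from the recent account in
\cite{GLTV}. For $j\ge Cm$, the bound $C\sqrt{n/j}$ follows from the work of
Litvak and Tomczak-Jaegermann \cite{LT}. Litvak, Pajor and Tomczak-Jaegermann
\cite{LPT} reached all $j>m$, with a bound that grows like
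$(n/j)^{j/(2(j-m))}$. Gu\'edon, Litvak, Tatarko and Vritsiou
\cite[Corollary 1.4]{GLTV} obtained the order $\sqrt{nj}/(j-m+1)$, but
multiplied by the norm of the orthogonal projection onto the given section as an
operator on $(\R^n,\|\cdot\|_K)$. The hypothesis does not control this norm.
Corollary~\ref{sections} removes it.

One may ask next whether the cylinders are extremal with no loss of a constant
factor. When the dimensions are proportional, this is true in the limit.

\begin{theorem}[The sharp constant]\label{sharp}
Let $K=K_n$ and $L=L_n$ be as in Theorem~\ref{main}, and suppose that
$k/n\to\cos^2\alpha$ and $l/n\to\cos^2\beta$, where $\alpha,\beta>0$ and
$\theta:=\frac\pi2-\alpha-\beta>0$. Then for every $\e>0$,
$$
\P\Big\{\diam(K\cap UL)>\frac1{\sin(\theta/2)}+\e\Big\}\to0
$$
exponentially fast in $n$. For the cylinders \eqref{cylinders}, the diameter
converges to $1/\sin(\theta/2)$ in probability.
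\end{theorem}

\noindent
The condition $\theta>0$ says that $\lim\,(k+l)/n>1$. We do not determine the
sharp constant outside the proportional regime. An exact comparison with the
cylinder in distribution is false, already for random planar sections in $\R^3$
(Proposition~\ref{twisted}).

\medskip

The proof of Theorem~\ref{main} has two ingredients. The first replaces
Gromov's isoperimetry of waists, on which \cite{V} relies:
\begin{quote}
Projecting a symmetric convex set can only increase the exponential moments of
its squared distance to a Gaussian vector.
\end{quote}
This is Proposition~\ref{projection}, and it follows from the Poincar\'e
inequality.

The second ingredient replaces nets. The directions in which $K$ is long form
a non-convex set. We look at it through the {\em convex} cone
$\{x:\ip gx\ge R\|x\|_K\}$, where $g$ is an auxiliary Gaussian vector. A long
vector of $K\cap UL$ falls into both cones, the one for $K$ and the one for
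$UL$, with probability at least $c^d$. The probability that two convex cones
meet is given exactly by the kinematic formula, and the first ingredient
estimates that formula with a loss of only $C^d$. Testing with an independent
Gaussian vector is a known device for smallest singular values \cite{SST}.
Estimating the kinematic formula by Laplace transforms goes back to
\cite{ALMT,MT}.

For Theorem~\ref{sharp} we must work with the non-convex sets themselves.
We prove for this purpose a sharp form of Chevet's inequality for random
rotations, Theorem~\ref{chevet}.

\section{Gaussian distance to a convex set and to its projections}

Throughout, $g,g',h$ are independent standard Gaussian vectors in $\R^n$.

\begin{proposition}\label{projection}
Let $B\subset\R^n$ be a nonempty compact convex symmetric set and let $P$ be an
orthogonal projection. Then for $0\le\nu<1$,
$$
\E\exp\Big(\frac\nu2\dist(g,B)^2\Big)\le\E\exp\Big(\frac\nu2\dist(g,PB)^2\Big).
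$$
Consequently, $\E\dist(g,B)^2\le\E\dist(g,PB)^2$.
\end{proposition}

This is in the spirit of Anderson's inequality \cite{An}. As in \cite{CFM},
symmetry enters through a mean zero condition in a Poincar\'e inequality.
We use the following consequence of the Brascamp--Lieb inequality \cite{BL}.

\begin{fact}\label{poincare}
Let $\mu$ be a probability measure with density $e^{-W}$, where
$W(x)-\kappa|x|^2/2$ is convex and $\kappa>0$. Then
$\kappa\operatorname{Var}_\mu\phi\le\int|\nabla\phi|^2d\mu$ for every Lipschitz
function $\phi$.
\end{fact}

\begin{lemma}\label{positive}
Let $B$ and $\nu$ be as above. Let $\pi(x)$ be the point of $B$ nearest to $x$,
and let $r(x)=x-\pi(x)$. Then for every unit vector $e$,
$$ \E\, e^{\nu|r(g)|^2/2}\,\ip{\pi(g)}e\,\ip{r(g)}e\ \ge\ 0. $$
\end{lemma}

\begin{proof}
The function $\psi=|r|^2/2$ is convex with gradient $r$. The function
$$ |x|^2/2-\psi(x)=\max_{b\in B}\big(\ip xb-|b|^2/2\big) $$
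is convex too. So $r$ is Lipschitz, and its derivative $H$ is almost everywhere
a symmetric matrix with $0\le H\le I$.

Let $\mu$ be the probability measure with density proportional to $e^{-W}$,
where $W=|x|^2/2-\nu\psi$. Fact~\ref{poincare} applies with $\kappa=1-\nu$, and
$\nabla W=\pi+(1-\nu)r$. Since $B$ is symmetric, $\mu$ is even and
$\phi=\ip re$ is odd, so $\phi$ has mean zero. Using $H^2\le H$ and then
integrating by parts, we get
\begin{align*}
(1-\nu)\int\phi^2d\mu &\le\int|He|^2d\mu\le\int\ip{He}e\,d\mu
=\int\partial_e\phi\,d\mu\\
&=\int\phi\,\partial_eW\,d\mu
=\int\phi\,\ip\pi e\,d\mu+(1-\nu)\int\phi^2d\mu .
\end{align*}
Hence $\int\phi\,\ip\pi e\,d\mu\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{projection}]
Put $Q=I-P$ and $B_\tau=(P+\tau Q)B$ for $0\le\tau\le1$. Let $\pi_\tau,r_\tau$
be the maps of Lemma~\ref{positive} for $B_\tau$, and let
$$ \psi_\tau(x)=\tfrac12|r_\tau(x)|^2=\min_{b\in B}\tfrac12|x-Pb-\tau Qb|^2. $$
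For $\tau>0$ the minimizer $b$ is unique. So $\psi_\tau(x)$ is differentiable
in $\tau$, and
$$
\partial_\tau\psi_\tau=-\ip{r_\tau}{Qb}=-\tau^{-1}\ip{Qr_\tau}{Q\pi_\tau}.
$$
This derivative grows at most linearly in $x$, uniformly in $\tau$, and
$\psi_\tau\le|x|^2/2$. Therefore $\E e^{\nu\psi_\tau(g)}$ is continuous on
$[0,1]$ and can be differentiated under the expectation for $\tau>0$. Summing
Lemma~\ref{positive} over an orthonormal basis of the range of $Q$ shows that
the derivative is at most $0$. Now compare $\tau=1$ with $\tau=0$.

For the last assertion, subtract $1$, divide by $\nu$ and let $\nu\to0$.
\end{proof}

\begin{corollary}\label{distance}
Let $K$ be a symmetric convex body with $K\cap E\subseteq D$, where
$\dim E=k\ge1$. Let $K^\circ$ be its polar. Then

(i) for all $R>0$,
$$ \E\dist(g,RK^\circ)^2\le n-k+\E(|P_Eg|-R)_+^2; $$

(ii) for $R\ge2\sqrt k$ and $0\le\nu<1$,
$$ \E\exp\Big(\frac\nu2\dist(g,RK^\circ)^2\Big)\le2(1-\nu)^{-(n-k)/2}. $$
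\end{corollary}

\begin{proof}
The set $K^\circ$ is compact, and by duality $P_EK^\circ\supseteq D\cap E$.
Thus
$$ \dist(g,RP_EK^\circ)^2\le|P_{E^\perp}g|^2+(|P_Eg|-R)_+^2, $$
and Proposition~\ref{projection} gives (i).

For (ii), the two terms on the right are independent, and the first contributes
the factor $(1-\nu)^{-(n-k)/2}$. Since $R\ge\sqrt k+1$, Gaussian concentration
gives $\P\{|P_Eg|>R+s\}\le e^{-(s+1)^2/2}$. So the second term contributes at
most
$$ 1+\int_0^\infty se^{s^2/2}e^{-(s+1)^2/2}ds=1+e^{-1/2}<2. \qedhere $$
\end{proof}

\section{Cones generated by sections of convex bodies}

A closed convex cone $\CC\subseteq\R^n$ has conic intrinsic volumes
$v_0(\CC),\dots,v_n(\CC)$, which are nonnegative and sum to $1$. For a subspace
of dimension $j$, one has $v_j=1$. Let $\Pi_\CC$ be the nearest point map onto
$\CC$. We need two classical formulas; see \cite[Section 6.5]{SW}, \cite{MT}
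and \cite[Fact 2.1]{ALMT}.

\begin{fact}\label{conic}
(i) (Steiner formula.) The law of $|\Pi_\CC h|^2$ is the mixture of the laws
$\chi^2_j$, $0\le j\le n$, with weights $v_j(\CC)$.

(ii) (Kinematic formula.) If at least one of the closed convex cones
$\CC,\CC'$ is not a subspace, then
$$
\P\{\CC\cap U\CC'\ne\{0\}\}
=2\sum_{i+j-n\in\{1,3,5,\dots\}}v_i(\CC)\,v_j(\CC').
$$
\end{fact}

For $z\ge1$, put
$$
W_z(\CC):=\sum_jv_j(\CC)z^j=\E\exp\Big(\frac{1-z^{-2}}2\,|\Pi_\CC h|^2\Big),
$$
where the equality holds by (i). Only pairs with $i+j\ge n+1$ occur in (ii), so
\begin{equation}\label{chernoff}
\P\{\CC\cap U\CC'\ne\{0\}\}\le2z^{-(n+1)}W_z(\CC)\,W_z(\CC').
\end{equation}
This also holds for two subspaces, since they almost surely meet only at $0$
unless their dimensions add up to at least $n+1$.

The next lemma says that the cone associated with $K$ behaves like a subspace
of dimension $n-k$, up to a factor $C^d$.

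\begin{lemma}\label{cone}
Let $k,l,d$ be as in Theorem~\ref{main}, and let $K$ be a symmetric convex body
with $K\cap E\subseteq D$, where $\dim E=k$. For $z\ge1$ define
$$
R=4z\sqrt{kl/d},\qquad \CC_K(g)=\{x\in\R^n:\ip gx\ge R\|x\|_K\}.
$$
Then $\E\, W_z(\CC_K(g))\le2e^{d/2}z^{n-k}$.
\end{lemma}

\begin{proof}
Let $\mu>0$. For $x\in\CC_K(g)$ and $b\in K^\circ$ we have $\ip{g-Rb}x\ge0$,
and therefore $\ip hx\le\ip{h+\mu g-\mu Rb}x$. Take the maximum over
$x\in\CC_K(g)\cap D$ and the minimum over $b$. This gives
$$ |\Pi_{\CC_K(g)}h|\le\dist(h+\mu g,\ \mu RK^\circ). $$
The vector $h+\mu g$ is distributed as $\sqrt{1+\mu^2}\,g$. Hence
$$
\E\,W_z(\CC_K(g))\le\E\exp\Big(\frac\nu2\dist(g,R'K^\circ)^2\Big),
$$
where $\nu=(1-z^{-2})(1+\mu^2)$ and $R'=\mu R/\sqrt{1+\mu^2}$.

Note that $l+1=n-k+d$, and choose $\mu^2=z^{-2}d/(l+1)\le1$. Then
$$
R'\ge4\sqrt{\frac{kl}{2(l+1)}}\ge2\sqrt k,
\qquad
1-\nu>z^{-2}-\mu^2=z^{-2}\,\frac{n-k}{n-k+d}\ge0 .
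$$
So Corollary~\ref{distance}(ii) applies. If $k=n$, it gives the bound $2$.
If $k<n$, it gives
$$
2z^{n-k}\Big(1+\frac d{n-k}\Big)^{(n-k)/2}\le2e^{d/2}z^{n-k}. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}

After dilating both bodies by $2$, we may assume that the given sections lie in
$D$. It then suffices to bound the Euclidean norms of the points of $K\cap UL$.

Fix $z\ge1$ and let $R=4z\sqrt{kl/d}$. This number is symmetric in $k$ and $l$,
so Lemma~\ref{cone} applies both to $\CC_K(g)$ and to $\CC_L(g')$. Take
$g,g',U$ independent and consider the event
$$ \mathcal A=\{\CC_K(g)\cap U\CC_L(g')\ne\{0\}\}. $$
Apply \eqref{chernoff} for fixed $g,g'$ and then average:
\begin{equation}\label{upper A}
\P(\mathcal A)\le2z^{-(n+1)}\cdot2e^{d/2}z^{n-k}\cdot2e^{d/2}z^{n-l}
=8e^dz^{-d}.
\end{equation}

Let $\mathcal B$ be the event that $K\cap UL$ contains a vector $x$ with
$|x|\ge R/\sqrt d$. It depends only on $U$. Fix $U\in\mathcal B$ and such an
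$x$. If
$$ \ip gx\ge R\quad\text{and}\quad\ip{g'}{U^{-1}x}\ge R, $$
then $x\in\CC_K(g)\cap U\CC_L(g')$, so $\mathcal A$ occurs. These two
conditions are independent, and each has probability at least
\begin{equation}\label{gaussian tail}
\frac1{\sqrt{2\pi}}\int_{\sqrt d}^{\sqrt d+1}e^{-s^2/2}ds\ \ge\ e^{-3d}.
\end{equation}
Thus $\P(\mathcal A)\ge e^{-6d}\,\P(\mathcal B)$, and \eqref{upper A} yields
$$ \P(\mathcal B)\le8e^{7d}z^{-d}\le(e^{10}/z)^d. $$
Since $R/\sqrt d=4z\sqrt{kl}/d$, the choice $z=e^{10}t$ proves the theorem with
$C=4e^{10}$. \qed

\section{Chevet's inequality for random rotations}

For a nonempty closed set $S\subseteq S^{n-1}$, let
$M^*(S)=\E\max_{s\in S}\ip s\xi$, where $\xi$ is uniform on $S^{n-1}$.

\begin{theorem}\label{chevet}
Let $\alpha,\beta>0$ and $\alpha+\beta<\pi/2$. Let $S_n,T_n\subseteq S^{n-1}$
be nonempty closed sets with $\limsup M^*(S_n)\le\sin\alpha$ and
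$\limsup M^*(T_n)\le\sin\beta$. Then for a Haar distributed $U\in\OO(n)$,
$$
\limsup_{n\to\infty}\ \E\max_{s\in S_n,\,t\in T_n}\ip s{Ut}\ \le\ \sin(\alpha+\beta).
$$
\end{theorem}

For a normalized Gaussian matrix in place of $U$, Chevet's inequality \cite{Ch}
gives $\sin\alpha+\sin\beta$. The condition $\alpha+\beta<\pi/2$ was known to
force $S_n\cap UT_n=\emptyset$ with high probability when one set is a great
subsphere \cite{Go}, and when both sets generate convex cones \cite{ALMT}.
Our proof adds external fields and compares the free energy with a solution of
a first order equation. This scheme comes from spin glass theory, in particular
from Guerra \cite{Gu} and Mourrat \cite{Mo}.

\begin{fact}\label{concentration}
Let $\Phi$ be a convex function on $N\times N$ matrices that is $1$-Lipschitz in
the operator norm. Then for a Haar distributed $U\in\OO(N)$,
$$ \P\{|\Phi(U)-\E\Phi(U)|>\e\}\le Ce^{-cN\e^2}. $$
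\end{fact}

\begin{proof}
On each of the two components of $\OO(N)$, this is the standard concentration
of Lipschitz functions \cite[Chapter 5]{Me}. A uniformly random reflection $R$
exchanges the components and has mean $(1-2/N)I$. By convexity,
$\E_R\Phi(UR)\ge\Phi(U)-2/N$. So the means of $\Phi$ on the two components
differ by at most $2/N$.
\end{proof}

Let $S_n,T_n\subset S^{n-1}$ be finite. Regard $\R^n$ as $e^\perp\subset\R^{n+1}$,
where $e$ is a unit vector. Until the end of this section, $U$ is Haar
distributed in $\OO(n+1)$. Define
\begin{gather*}
H(s,t)=\lambda\ip s{Ut}+a\ip s{Ue}+b\ip e{Ut},\\
F_n(\lambda,a,b)=\frac1n\log\Big(\frac1{|S_n||T_n|}\sum_{s\in S_n,\,t\in T_n}e^{nH(s,t)}\Big).
\end{gather*}
The functions $\E F_n$ are convex, uniformly Lipschitz, and vanish at $0$.
Passing to a subsequence, we assume that they converge locally uniformly to a
convex function $f$ on $\R^3$. By Fact~\ref{concentration}, $F_n\to f$ in
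probability at every point. Multiplying $U$ on the right or on the left by the
reflection in $e^\perp$ shows that $f$ is even in $a$ and even in $b$.

\begin{lemma}\label{HJ}
Suppose that $f$ is differentiable at a point with $\lambda,a,b>0$, and let
$(m,x,y)$ be its gradient there. Put $r_1=\lambda x/a$ and $r_2=\lambda y/b$.
Then $x,y\ge0$ and
$$ m(1+r_1r_2)\le r_1(1-y^2)+r_2(1-x^2). $$
\end{lemma}

\begin{proof}
Convexity and evenness give $x,y\ge0$. Given $U$, let $(s,t)$, $(s^1,t^1)$,
$(s^2,t^2)$ be independent samples from the measure on $S_n\times T_n$ with
weights proportional to $e^{nH}$. Brackets $[\,\cdot\,]$ denote the average over
these samples. We write $\approx$ when the difference of the two sides tends to
$0$ in probability, with respect to $U$ and the samples together. All
quantities to which we apply this are bounded, so their expectations have the
same limits.

\smallskip
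STEP 1: concentration. We claim that
\begin{equation}\label{order}
\ip s{Ut}\approx m,\qquad\ip s{Ue}\approx x,\qquad\ip e{Ut}\approx y.
\end{equation}
Indeed, for fixed $\delta>0$, in probability,
$$
\tfrac1n\log\big[e^{\pm n\delta\ip s{Ut}}\big]
=F_n(\lambda\pm\delta,a,b)-F_n(\lambda,a,b)
\to f(\lambda\pm\delta,a,b)-f(\lambda,a,b).
$$
The limit is $\pm\delta m+o(\delta)$ as $\delta\to0$. Markov's inequality with a
small $\delta$ gives the first relation. The other two are proved in the same
way.

\smallskip
STEP 2: integration by parts. Put $v\wedge w=vw^T-wv^T$, and give the
skew-symmetric matrices the inner product
$\ip AB=\frac12\operatorname{tr}AB^T$. Then $\ip A{v\wedge w}=\ip v{Aw}$ and
\begin{equation}\label{wedge}
\ip{v\wedge w}{v'\wedge w'}=\ip v{v'}\ip w{w'}-\ip v{w'}\ip w{v'}.
\end{equation}
The matrices $e_i\wedge e_j$, $i<j$, form an orthonormal basis $(A_\iota)$ with
$\sum A_\iota^2=-nI$. Let $\partial_\iota$ be the derivative along the flow
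$U\mapsto e^{uA_\iota}U$. Then $\partial_\iota H=\ip{A_\iota}J$, where
$$ J=\lambda\, s\wedge Ut+a\,s\wedge Ue+b\,e\wedge Ut. $$
For a skew-symmetric matrix $V$ depending smoothly on $U$, put
$\dv V=\sum\partial_\iota\ip{A_\iota}V$. For fixed vectors $v,w$ we have
$$ \dv(v\wedge Uw)=-n\ip v{Uw},\qquad\dv(v\wedge w)=0. $$
Now let $V$ depend on $(s,t)$ as well, and write
$\Delta V=V(s^1,t^1)-V(s^2,t^2)$. Invariance of the Haar measure gives
$\E\dv[V]=0$. Differentiating both $V$ and the weights turns this into
\begin{equation}\label{parts}
-\tfrac1n\,\E[\dv V]=\tfrac12\,\E\big[\ip{\Delta V}{\Delta J}\big].
\end{equation}

\smallskip
STEP 3: four choices of $V$. Put $e'=Ue$ and
$$
\sigma=s^1-s^2,\quad\bar s=\tfrac12(s^1+s^2),\quad
\tau=U(t^1-t^2),\quad\bar t=\tfrac12U(t^1+t^2).
$$
Then $\Delta(s\wedge Ut)=\Omega:=\sigma\wedge\bar t+\bar s\wedge\tau$, and
$$ \Delta J=\lambda\,\Omega+a\,\sigma\wedge e'+b\,e\wedge\tau. $$
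The vectors $\sigma,\bar s,e$ are pairwise orthogonal, and so are
$\tau,\bar t,e'$. Also $\ip e{e'}\approx0$, and by \eqref{order},
$$
\ip\sigma{e'}\approx0,\quad\ip\tau e\approx0,\quad
\ip{\bar s}{e'}\approx x,\quad\ip{\bar t}e\approx y,\quad
\ip{\bar s}{\bar t}+\tfrac14\ip\sigma\tau\approx m.
$$
So \eqref{wedge} gives the following inner products, up to $\approx$:
$$
\begin{array}{c|ccc}
 & \Omega & \sigma\wedge e' & e\wedge\tau\\ \hline
\sigma\wedge e' & -x\ip\sigma\tau & |\sigma|^2 & 0\\
e\wedge\tau & -y\ip\sigma\tau & 0 & |\tau|^2\\
\sigma\wedge e & y|\sigma|^2 & 0 & -\ip\sigma\tau
\end{array}
$$
Next, $|\bar s|^2=1-|\sigma|^2/4$ and $|\bar t|^2=1-|\tau|^2/4$. Together with
$\ip\sigma\tau^2\le|\sigma|^2|\tau|^2$, this gives
\begin{align*}
|\Omega|^2&\le|\sigma|^2|\bar t|^2+|\bar s|^2|\tau|^2-2\ip\sigma\tau\ip{\bar s}{\bar t}\\
&\le|\sigma|^2+|\tau|^2-2\ip\sigma\tau\big(\ip{\bar s}{\bar t}+\tfrac14\ip\sigma\tau\big)
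\ \approx\ |\sigma|^2+|\tau|^2-2m\ip\sigma\tau .
\end{align*}
Along a further subsequence, let $X,Y,Z$ be the limits of
$\frac\lambda2\E[|\sigma|^2]$, $\frac\lambda2\E[|\tau|^2]$ and
$\frac\lambda2\E[\ip\sigma\tau]$. Apply \eqref{parts} to $V=s\wedge Ue$,
$e\wedge Ut$, $s\wedge e$ and $s\wedge Ut$, in this order:
\begin{gather*}
x=-xZ+\frac a\lambda X,\qquad y=-yZ+\frac b\lambda Y,\qquad 0=yX-\frac b\lambda Z,\\
m\le X+Y-2mZ-\frac{ax+by}\lambda Z .
\end{gather*}
The three equations say that $X=r_1(1+Z)$, $Y=r_2(1+Z)$ and $Z=r_2X\ge0$. Hence
$Z/(1+Z)=r_1r_2$. Dividing the inequality by $1+Z$, we obtain
$$
m(1+r_1r_2)\le r_1+r_2-r_1r_2\,\frac{ax+by}\lambda=r_1+r_2-r_2x^2-r_1y^2.
\qedhere
$$
\end{proof}

\begin{lemma}\label{comparison}
Let $\alpha,\beta>0$, $\alpha+\beta<\pi/2$ and $\kappa>0$. Suppose that
$M^*(S_n)\le\sin\alpha-\kappa$ and $M^*(T_n)\le\sin\beta-\kappa$ for large $n$.
Then $f(\lambda,0,0)\le\lambda\sin(\alpha+\beta)$ for all $\lambda>0$.
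\end{lemma}

\begin{proof}
Put $p=\cos\alpha$, $q=\cos\beta$ and
$$
\bar f(\lambda,a,b)=\sin\alpha\sqrt{a^2+\lambda^2q^2}+\sin\beta\sqrt{b^2+\lambda^2p^2},
$$
so that $\bar f(\lambda,0,0)=\lambda\sin(\alpha+\beta)$. We have
$F_n\le\max H$, and the vectors $Ue$ and $U^{-1}e$ are uniform on $S^n$. So for
$\lambda,a,b\ge0$,
\begin{equation}\label{growth}
f\le\lambda+a(\sin\alpha-\kappa)+b(\sin\beta-\kappa),
\quad\text{whence}\quad f-\bar f\le\lambda-\kappa(a+b).
\end{equation}

Suppose that the lemma fails. By continuity there are $\eta,\delta>0$ and a
point with positive coordinates at which $f-\bar f-\eta\lambda^2>\delta$. For
small $\e\in(0,\kappa)$, the function
$$ G=f-\bar f-\eta\lambda^2+\e\log(ab) $$
still exceeds $\delta$ at that point. By \eqref{growth}, $G\le\lambda$, and $G$
attains its maximum on $\{\lambda\ge0,\ a,b>0\}$. At a maximum point we
therefore have $\lambda\ge\delta$. There the convex function $f$ is touched
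from above by a smooth function, so it is differentiable. Its gradient is
$$
m=\bar m+2\eta\lambda,\qquad x=\bar x-\e/a,\qquad y=\bar y-\e/b,
$$
where $(\bar m,\bar x,\bar y)=\nabla\bar f$. Put
$$
u=\frac{\lambda q\sin\alpha}{\sqrt{a^2+\lambda^2q^2}},\qquad
v=\frac{\lambda p\sin\beta}{\sqrt{b^2+\lambda^2p^2}}.
$$
Direct differentiation gives
$$
\bar m=qu+pv,\quad\frac{\lambda\bar x}a=\frac uq,\quad\frac{\lambda\bar y}b=\frac vp,\quad
1-\bar x^2=p^2+u^2,\quad1-\bar y^2=q^2+v^2 .
$$
In the notation of Lemma~\ref{HJ}, we thus have $0\le r_1\le u/q\le1/q$ and
$0\le r_2\le v/p\le1/p$. Moreover
$\bar x^2-x^2\le2\e\bar x/a\le2\e/(\delta q)$, and likewise
$\bar y^2-y^2\le2\e/(\delta p)$. So Lemma~\ref{HJ} implies
\begin{equation}\label{contradiction}
2\eta\delta\le(m-\bar m)(1+r_1r_2)\le N(r_1,r_2)+\frac{4\e}{\delta pq},
\end{equation}
where
$$ N(r_1,r_2)=r_1(q^2+v^2)+r_2(p^2+u^2)-(qu+pv)(1+r_1r_2). $$
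The function $N$ is affine in each variable. Its values at the corners of the
rectangle $[0,u/q]\times[0,v/p]$ are
$$ -(qu+pv),\qquad\frac vq(uv-pq),\qquad\frac up(uv-pq),\qquad0 . $$
None of them is positive, because $uv\le\sin\alpha\sin\beta<pq$. Hence $N\le0$
on the rectangle, and \eqref{contradiction} is false for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chevet}]
By increasing $\alpha$ and $\beta$ slightly, we may assume that the bounds on
$M^*$ in Lemma~\ref{comparison} hold. Replace $S_n$ and $T_n$ by $\e$-nets of
them, of cardinality at most $(3/\e)^n$. This does not increase $M^*$, and it
changes the maximum by at most $2\e$. Then
$$ F_n(\lambda,0,0)\ge\lambda\max_{s,t}\ip s{Ut}-2\log(3/\e). $$
Apply Lemma~\ref{comparison} along a subsequence that realizes the upper limit,
divide by $\lambda$, and let $\lambda\to\infty$. We get
$\limsup\E\max\ip s{Ut}\le\sin(\alpha+\beta)$ for $U\in\OO(n+1)$.

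It remains to return to $\OO(n)$. We can write $U=RU_0$, where $U_0$ is Haar
distributed in $\OO(n)$ and fixes $e$, and $R$ is the reflection exchanging $e$
with an independent uniform point of $S^n$. The unit normal $w$ of this
reflection has a law invariant under $\OO(n)$. So for fixed $s,t,U_0$,
$$
\E_R|\ip s{Ut}-\ip s{U_0t}|=2\,\E_R|\ip sw\ip w{U_0t}|\le2/n.
$$
Taking the pair $(s,t)$ that is optimal for $U_0$, we find that
$\E\max\ip s{U_0t}\le\E\max\ip s{Ut}+2/n$. Finally, let $\e\to0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We again normalize so that the given sections lie in $D$, and we bound the
radius of $K\cap UL$. Fix $0<\gamma<\theta/2$ and put
$$ S=S^{n-1}\cap(\sin\gamma)K,\qquad T=S^{n-1}\cap(\sin\gamma)L. $$
If $K\cap UL$ contains a vector of norm at least $1/\sin\gamma$, then
$S\cap UT\ne\emptyset$. We may therefore assume that $S$ and $T$ are nonempty,
and it suffices to show that $S\cap UT=\emptyset$ outside an event of
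exponentially small probability.

For $s\in S$, $b\in K^\circ$ and $R>0$ we have
$\ip gs\le|g-Rb|+R\sin\gamma$. By Corollary~\ref{distance}(i),
$$
M^*(S)\,\E|g|\le\big(n-k+\E(|P_Eg|-R)_+^2\big)^{1/2}+R\sin\gamma .
$$
Choose $R=\sqrt n\,(\cos\alpha-\sin\alpha\tan\gamma)$, which is positive since
$\alpha+\gamma<\pi/2$. We have $|P_Eg|/\sqrt n\to\cos\alpha$ in $L^2$ and
$\E|g|/\sqrt n\to1$. Hence
$$
\limsup M^*(S)\le\frac{\sin\alpha}{\cos\gamma}+(\cos\alpha-\sin\alpha\tan\gamma)\sin\gamma
=\sin(\alpha+\gamma).
$$
In the same way, $\limsup M^*(T)\le\sin(\beta+\gamma)$. Theorem~\ref{chevet}
now gives
$$
\limsup\E\max_{s\in S,\,t\in T}\ip s{Ut}\le\sin(\alpha+\beta+2\gamma)<1.
$$
By Fact~\ref{concentration}, the probability that this maximum equals $1$ is
exponentially small. Taking $\gamma$ close to $\theta/2$ proves the upper bound.

Now consider the cylinders \eqref{cylinders}. Their axes $E^\perp$ and
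$UF^\perp$ have dimensions $(\sin^2\alpha+o(1))n$ and $(\sin^2\beta+o(1))n$. By
Wachter's theorem \cite{W}, the empirical distribution of the squared cosines
of their principal angles converges in probability to a law whose support has
right endpoint $\sin^2(\alpha+\beta)=\cos^2\theta$. So for every
$\theta'>\theta$, with probability tending to $1$, the axes contain unit vectors
at an angle at most $\theta'$. The unit bisector of these vectors lies within
distance $\sin(\theta'/2)$ of both axes. Hence
$\diam(K_0\cap UL_0)\ge1/\sin(\theta'/2)$. \qed

\section{Comparison with cylinders}

\begin{proposition}\label{lower}
Let $1\le k,l<n$ and $d=k+l-n+1\ge1$. The cylinders \eqref{cylinders} satisfy
$\diam(K_0\cap UL_0)\ge c\sqrt{kl}/d$ with probability at least $1/2$. Moreover,
for all $t\ge1$,
$$ \P\Big\{\diam(K_0\cap UL_0)\ge t\,\frac{\sqrt{kl}}d\Big\}\ge(c/t)^d. $$
\end{proposition}

\begin{proof}
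We may assume that $k\le l$. Put $m=n-l$, so that $d=k-m+1$. The subspace
$UF^\perp\subset UL_0$ is distributed as the range of an $n\times m$ Gaussian
matrix $G$. The diameter is at least $|x|/|P_Ex|$ for every nonzero $x$ in this
range.

Write the $k\times m$ block $P_EG$ as $(\zeta,G')$, where $\zeta$ is its first
column. Take $x=Gy$, where $y=(1,-w)$ and $w=(G'^TG')^{-1}G'^T\zeta$. Then
$|P_Ex|$ is the distance from $\zeta$ to the range of $G'$. It has law $\chi_d$
and is independent of $y$. Given $G'$, the vector $w$ is centered Gaussian with
covariance $(G'^TG')^{-1}$, so $|w|^2$ has Hotelling's law
$\chi^2_{m-1}/\chi^2_{d+1}$. Finally, $|P_{E^\perp}x|/|y|$ has law $\chi_{n-k}$
and is independent of $P_EG$. So the squared diameter stochastically dominates
\begin{equation}\label{chis}
1+\Big(1+\frac{\chi^2_{m-1}}{\chi^2_{d+1}}\Big)\frac{\chi^2_{n-k}}{\chi^2_d},
\end{equation}
where the variables are independent and $\chi_0=0$.

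With probability at least $1/2$, all four variables are within constant factors
of their means. Then \eqref{chis} is at least $c_1(1+k(n-k)/d^2)$. Since
$l\le n-k+d$ and $kd\le md+d^2\le k(n-k)+d^2$, we have $kl\le2k(n-k)+d^2$. This
proves the first claim.

For the second claim, the bracket in \eqref{chis} is at least $c_2k/d$ with
probability at least $1/2$. Next, $\chi^2_{n-k}\ge c_2l$ with probability at
least $c_3^d$. This is clear if $n-k\ge d$; otherwise $l\le2d$, and it follows
from \eqref{gaussian tail}. Finally, $\chi^2_d\le c_2^2d/t^2$ with probability
at least $(c_4/t)^d$. On the intersection of these three independent events,
\eqref{chis} is at least $t^2kl/d^2$.
\end{proof}

\remark Intersecting $K_0$ and $L_0$ with a large ball gives bounded examples
for any given $t$.

\medskip

The last example shows that the diameter of a random section need not be
stochastically dominated by its value for the cylinder.

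\begin{proposition}\label{twisted}
In $\R^3$, let $K_1=\{x_1^2+x_2^2\le1\}$ and
$$
K_2=\Big\{x:\ x_1\cos\phi+x_2\sin\phi+\tfrac19x_3\cos3\phi\le1\ \text{ for all }\phi\Big\}.
$$
Both are symmetric and meet the plane $x_3=0$ in the unit disc. For a random
plane $H$ and all small $\delta>0$,
$$ \P\{\diam(K_2\cap H)>2+2\delta\}>\P\{\diam(K_1\cap H)>2+2\delta\}. $$
\end{proposition}

\begin{proof}
Write $H=\{x_3=\xi_1x_1+\xi_2x_2\}$. The vector $\xi$ has a bounded, continuous
and positive density on $\R^2$. The radius of $K_1\cap H$ is
$\sqrt{1+|\xi|^2}$, so it is at most $1+\delta$ with probability at least
$c\delta$.

For one of the three vectors $u=(\cos\phi_0,\sin\phi_0)$ with
$\phi_0\in\{0,\pm2\pi/3\}$, we have $s:=-\ip\xi u\ge|\xi|/2$. The point
$(u,-s)$ lies in $H$, and its $K_2$-norm is
$\max_\phi(\cos\phi-\frac s9\cos3\phi)$. If $s\le1$, this norm is at most
$1-s/9$, because $1-\cos3\phi\le9(1-\cos\phi)$. The radius of $K_2\cap H$ is
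then at least $1+s/9$. If $s>1$, the radius is at least
$\sqrt{1+s^2}/(1+s/9)>5/4$. So for $\delta<1/4$, a radius of at most $1+\delta$
forces $|\xi|\le18\delta$, and this has probability at most $C\delta^2$.
\end{proof}

\end{document}
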